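\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[titletoc,title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\title{Internal gravity-capillary solitary waves in finite depth\\ without spatial dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider steady waves on the interface between two perfect fluids in a horizontal channel, subject to gravity and interfacial tension. Nilsson found bright, dark and multipulse solitary waves near a Hamiltonian-Hopf bifurcation, a real 1:1 resonance and a $0^2$-resonance. We give a direct proof of these existence results, with no center manifold, normal form or theory of homoclinic orbits. Subtracting the poles of the inverse dispersion symbol turns the equation for the interface into a small perturbation of an explicit ordinary differential equation. The primary and dark waves then follow from the contraction principle, and one gluing argument gives the multipulses. For the real 1:1 resonance at the critical density ratio, the limiting equation contains a term that was omitted earlier. We prove that the corrected equation has nondegenerate homoclinic solutions of both signs.
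\end{abstract}

\section{Introduction}
\subsection{Internal waves}
Two immiscible perfect fluids fill a horizontal channel, with the lighter one on top. We look for two-dimensional irrotational waves that travel at constant speed. Take this speed and the depth of the upper layer as units. Let $h>0$ be the depth of the lower layer and $\rho\in[0,1)$ the ratio of the densities. In a frame moving with the wave, the velocity potentials $\phi_1$ and $\phi_2$ are harmonic in $\eta(x)<y<1$ and $-h<y<\eta(x)$ respectively, and
\begin{align}
&\phi_{1y}|_{y=1}=\phi_{2y}|_{y=-h}=0,\qquad \phi_{iy}-\eta'\phi_{ix}=-\eta'\quad(i=1,2)&&\text{on }y=\eta,\label{kin}\\
&-\phi_{2x}+\tfrac12|\nabla\phi_2|^2-\rho\bigl(-\phi_{1x}+\tfrac12|\nabla\phi_1|^2\bigr)+\alpha\eta=\beta\Bigl(\frac{\eta'}{\sqrt{1+\eta'^2}}\Bigr)'&&\text{on }y=\eta.\label{bern}
\end{align}
The positive numbers $\alpha$ and $\beta$ measure gravity and interfacial tension, normalized as in \cite{N}. A solitary wave is a nontrivial solution for which $\eta$ and $\nabla\phi_i$ vanish as $|x|\to\infty$. The linearized problem has solutions proportional to $e^{ikx}$ at the zeros of
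\[
m(k)=\alpha+\beta k^2-G_h(k)-\rho G_1(k),\qquad G_h(k)=k\coth hk .
\]
We put $\alpha_0=\rho+1/h$ and $\beta_0=(\rho+h)/3$.

\subsection{Previous work on surface waves}
For $\rho=0$, the $0^2$-resonance was studied by Kirchg\"assner \cite{KI} and the Hamiltonian-Hopf bifurcation by Iooss and Kirchg\"assner \cite{IK}. In the latter case, Iooss and P\'erou\`eme \cite{IP} proved that the bright and dark orbits of the normal form persist, and Buffoni and Groves \cite{BG} obtained infinitely many waves by critical-point theory. Buffoni, Groves and Toland \cite{BGT} treated the real 1:1 resonance, using the transversality theorem in \cite{BCT} and a theorem of Devaney \cite{DV}. All these results for water waves rest on a center manifold reduction.

Groves \cite{G} recovered the primary waves of Korteweg-de Vries and nonlinear Schr\"odinger type from a scalar equation, using Fourier cut-offs and the implicit function theorem; see also \cite{GNS}. This is the closest precedent for our method. It does not cover dark waves, multipulses or the real 1:1 resonance. Sharp cut-offs also do not preserve exponential decay, which we need for the first two of these.

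\subsection{Previous work on internal waves}
Kirrmann \cite{KM} and Sun and Shen \cite{SC} studied strong interfacial tension, including densities near the critical ratio $\rho=h^{-2}$. Dias and Iooss \cite{DI} analyzed the Hamiltonian-Hopf bifurcation formally in infinite depth. Nilsson \cite{N} treated all three regimes in finite depth. His proof passes through a Hamiltonian formulation, a center manifold, Darboux's theorem and normal forms, and then appeals to \cite{IP,BG,BCT,DV}. We use none of these.

\subsection{Outline of this paper}
We say that a solitary wave $u$ \emph{generates multipulses} if the following holds for every $n\ge2$. There is a sequence of solitary waves $\eta$, with the same parameter values as $u$, and of points $x_1<\dots<x_n$, along which $\min_j(x_{j+1}-x_j)\to\infty$ and $\eta-\sum_ju(\cdot-x_j)\to0$ uniformly. Two waves are \emph{geometrically distinct} if they are not translates of each other. The theorem below collects the existence results of \cite{N}.

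\begin{theorem}\label{main}
The following hold for all sufficiently small $\epsilon>0$, with $X=\epsilon x$ and remainders uniform in $x$.

\medskip\noindent
\textbf{I. Hamiltonian-Hopf bifurcation.} Let $k_0>0$, let $(\beta^*,\alpha^*)$ be the parameters for which $m(k_0)=m'(k_0)=0$, and put $a=m''(k_0)/2$ there. Suppose that the number $\Gamma$ in \eqref{Gamma} is nonzero. Let $(\beta,\alpha)=(\beta^*,\alpha^*+a\epsilon^2\sgn\Gamma)$ and $c=(a/|\Gamma|)^{1/2}$.
\begin{itemize}
\item[(a)] If $\Gamma>0$, there are two even solitary waves $\eta=\pm2\sqrt2\,c\epsilon\sech X\cos k_0x+O(\epsilon^2)$. Each of them generates multipulses or lies on an analytic curve of geometrically distinct solitary waves.
\item[(b)] If $\Gamma<0$, then for every $q$ in a given compact subset of $\{3q^2<1\}$ there are two even solutions
\[
\eta=\pm2c\epsilon\re\bigl(A_q(X)e^{i(k_0+\epsilon q)x}\bigr)+O(\epsilon^2),\qquad A_q=\sqrt2\,(q+i\nu\tanh\nu X),\quad \nu=\sqrt{\tfrac{1-3q^2}2}.
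\]
As $x\to\pm\infty$ they converge exponentially to translates of one periodic wave.
\end{itemize}
Moreover, $\Gamma>0$ for small $k_0$, and $\Gamma<0$ for large $k_0$ if $\rho>(4-\sqrt5)/(4+\sqrt5)$.

\medskip\noindent
\textbf{II. Real 1:1 resonance.} Let $a=(\rho+h^3)/45$ and $(\beta,\alpha)=(\beta_0+2(1+\delta)a\epsilon^2,\ \alpha_0+a\epsilon^4)$, where $|\delta|$ is small.
\begin{itemize}
\item[(a)] If $\rho\ne h^{-2}$, there is an even solitary wave $\eta=\epsilon^4A(X)+O(\epsilon^5)$, where
\begin{equation}\label{IIa}
a\bigl(A''''-2(1+\delta)A''+A\bigr)=\tfrac32(\rho-h^{-2})A^2 .
\end{equation}
It is a wave of elevation if $\rho>h^{-2}$ and of depression if $\rho<h^{-2}$.
\item[(b)] If $h>1$ and $\rho=h^{-2}+\kappa\epsilon^2$ with $|\kappa|$ small, there are two even solitary waves $\eta=\epsilon^2A(X)+O(\epsilon^3)$, one of elevation and one of depression, where
\begin{equation}\label{IIb}
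a\bigl(A''''-2(1+\delta)A''+A\bigr)=\tfrac32\kappa A^2+2(\rho+h^{-3})A^3+\tfrac{1-\rho}6(2AA''+A'^2).
\end{equation}
\end{itemize}
If $\delta\le0$, each of these waves generates multipulses. The bound on $\epsilon$ is uniform in $\delta$ and $\kappa$.

\medskip\noindent
\textbf{III. $0^2$-resonance.} Let $a=\beta-\beta_0>0$ and $\alpha=\alpha_0+a\epsilon^2$.
\begin{itemize}
\item[(a)] If $\rho\ne h^{-2}$, there is an even solitary wave $\eta=a\epsilon^2(\rho-h^{-2})^{-1}\sech^2(X/2)+O(\epsilon^3)$.
\item[(b)] If $h>1$ and $\rho=h^{-2}+\kappa\epsilon$ with $\kappa\in\R$, there are two even solitary waves
\[
\eta=\frac{2a\epsilon}{\kappa\pm\sqrt{\kappa^2+4a(\rho+h^{-3})}\,\cosh X}+O(\epsilon^2).
\]
\end{itemize}
\end{theorem}

In the critical cases II(b) and III(b), the coefficients of the limiting equations are evaluated at $\rho=h^{-2}$. In part II, elevation and depression refer to the sign of $A$ at $\delta=\kappa=0$.

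Theorem 3 of \cite{N} says that the bright waves are accompanied by infinitely many others, which are \emph{generically} multipulses. The alternative in I(a) is the precise form in which we prove this. Its second case requires a certain analytic function to vanish identically, and we do not exclude that case.

Our formulas correct those in the arXiv version of \cite{N} in the two critical cases. The last term of \eqref{IIb} is missing there. It corresponds to the term $c_2^{00}p_1(q_2^2-2p_1p_2)$ in the reduced Hamiltonian of \cite[Section 3.2]{N}, which has a nonzero coefficient and the same order as the terms retained. The cubic coefficient, which enters II(b) and III(b), also differs; ours can be checked on constant $\eta$. Finally, the remainder in III(b) is $O(\epsilon^2)$ rather than $O(\epsilon^3)$, since the same derivative term contributes at that order.

Section \ref{form} contains the scalar formulation, and Section \ref{red} the reduction and the proof of the theorem. The coefficients are computed in Appendix \ref{coef}. The fourth-order equations are studied in Appendix \ref{trans}.

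Several ideas are borrowed. Separating the poles of a symbol is familiar from nonlocal center manifold theory \cite{FS}. The ansatz for dark waves is a far-field/core decomposition, as in \cite{LS}. The gluing is a Lyapunov-Schmidt argument related to Lin's method \cite{L} and to \cite{CP}, with one equation for each pulse as in inner-outer gluing \cite{DKW}. Appendix \ref{trans} uses shooting, as in \cite{AT}, and takes the height as the independent variable, as in \cite{PT}.

\section{Scalar formulation of the traveling wave problem}\label{form}
Given a small $\eta$, let $\varphi$ be the bounded harmonic function in $-h<y<\eta$ with $\varphi=0$ on $y=-h$ and $\varphi=\eta$ on $y=\eta$. Put
\[
\cB_h(\eta)=\bigl(-\varphi_y+\tfrac12|\nabla\varphi|^2\bigr)\big|_{y=\eta}.
\]
The potential defined by $\nabla\phi_2=(\varphi_y,-\varphi_x)$ satisfies \eqref{kin}. The upper layer is treated in the same way after the reflection $y\mapsto-y$. By \eqref{bern}, it is enough to solve
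\begin{equation}\label{eq}
\cF(\eta):=\alpha\eta-\beta\Bigl(\frac{\eta'}{\sqrt{1+\eta'^2}}\Bigr)'+\cB_h(\eta)-\rho\,\cB_1(-\eta)=0 .
\end{equation}

\subsection{Weighted estimates}
A \emph{weight of slope $t$} is a positive function $w$ with $w(x)\le e^{t|x-y|}w(y)$ for all $x,y$. Sums of such weights have slope $t$, and slopes add under multiplication. Define
\[
\norm f_{H^s_w}=\sup_x\frac{\norm f_{H^s(x,x+1)}}{w(x)},\qquad \norm f_{C^l_w}=\max_{j\le l}\,\sup_x\frac{|f^{(j)}(x)|}{w(x)} .
\]
The weight $w=1$ is allowed, so functions need not decay. We write $D=-i\partial_x$, and $\ip\cdot\cdot$ for the $L^2(\R)$ product.

Let $b(k)$ be analytic and $O((1+|k|)^r)$ in $|\im k|\le t'$. If $f$ is supported within distance $1$ of $y$, Plancherel's theorem on the lines $\im k=\pm t'$ gives
\[
\norm{b(D)f}_{H^{s-r}(x,x+1)}\le Ce^{-t'|x-y|}\norm f_{H^s}.
\]
Summing over a partition of unity, we find that $b(D):H^s_w\to H^{s-r}_w$ is bounded, uniformly over weights of a given slope $t<t'$. The same argument applies to the Dirichlet problem for the Laplacian in a strip of width $h$, if $t'<\pi/h$. Fix $\mu>0$ with $2\mu<\pi/\max(1,h)$.

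Let $N=\sum_nN_n$ be a power series of symmetric multilinear maps that commute with translations. We call it \emph{localized} if
\begin{equation}\label{loc}
\norm{N_n(v_1,\dots,v_n)}_{w_1\cdots w_n}\le C^n\norm{v_1}_{w_1}\cdots\norm{v_n}_{w_n}
\end{equation}
whenever the slopes add up to at most $\mu$. Each derivative $d^nN[\eta]$ then satisfies such an estimate when $\eta$ is small in the unweighted norm. Products and the linear operators above are localized. So are compositions of localized series, and solutions of localized fixed-point equations with a small linear part. Indeed, every intermediate weight is a product of some of the $w_j$, so the majorant series of the unweighted case applies unchanged.

\begin{lemma}\label{lemN}
The map $\cB_h$ is localized from $H^4$ to $H^{5/2}$. We have $\cF(\eta)=m(D)\eta-N(\eta)$, where $N=\sum_{n\ge2}N_n$ is localized from $H^4$ to $H^2$ and commutes with $x\mapsto-x$. If $\eta$ and $v$ decay exponentially, then
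\begin{equation}\label{mom}
\ip{\cF(\eta)}{\eta'}=0,\qquad \ip{dN[\eta]v}{\eta'}=\ip{N(\eta)'}{v}.
\end{equation}
\end{lemma}
\begin{proof}
The substitution $y=\tilde y+(1+\tilde y/h)\eta(x)$ gives a Dirichlet problem $\Delta\varphi=\mathcal P(\eta)\varphi$ in $-h<\tilde y<0$. The coefficients of the second-order operator $\mathcal P(\eta)$ are analytic in $(\eta,\eta',\eta'')$ and vanish with them. Since $H^2$ is locally an algebra in two dimensions, the Neumann series defines a localized map $\eta\mapsto\varphi$ from $H^4$ to $H^4$. Taking traces gives the claim about $\cB_h$. Its linear part is $-G_h(D)$, and the claims about $N$ follow.

The function $\psi=y+h-\varphi$ is harmonic and constant on both boundaries. Hence
\[
\frac d{dx}\int_{-h}^{\eta}(\psi_y^2-\psi_x^2)\,dy=-\eta'\,|\nabla\psi|^2\big|_{y=\eta}=-(1+2\cB_h(\eta))\eta',
\]
so $\ip{\cB_h(\eta)}{\eta'}=0$. This gives the first identity in \eqref{mom}. Since $m$ is even, it follows that $\ip{N(\eta)}{\eta'}=0$, and differentiating this in the direction $v$ gives the second.
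\end{proof}
The proof also shows that the velocities decay exponentially whenever $\eta$ does.

\subsection{Zeros of $m$}
Write $m=m_0+p$, where $m_0$ is the symbol at the bifurcation point. In the three parts of Theorem \ref{main},
\[
\text{I: }p=a\epsilon^2\sgn\Gamma,\qquad \text{II: }p=a\bigl(2(1+\delta)\epsilon^2k^2+\epsilon^4\bigr),\qquad\text{III: }p=a\epsilon^2 .
\]
The formula $k\coth k=1+\sum_{n\ge1}2k^2/(k^2+n^2\pi^2)$ shows that $m$ has a positive second derivative as a function of $k^2$. Also
\[
m(k)=\alpha-\alpha_0+(\beta-\beta_0)k^2+\tfrac1{45}(\rho+h^3)k^4+O(k^6).
\]
Put $k_0=0$ in cases II and III. Put $d=4$ in case II and $d=2$ otherwise. In all cases $m_0$ is then positive on $\R\setminus\{\pm k_0\}$, and $m_0(k)\sim a(k-k_0)^d$ as $k\to k_0$, with $a>0$. Decrease $\mu$ so that $m_0$ has no other zeros in $|\im k|\le2\mu$. In the critical cases $m_0$ depends on $\epsilon$ through $\rho$, and all estimates below are uniform in $\rho$.

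\section{Reduction to an ordinary differential equation}\label{red}
We subtract the poles of $1/m_0$. In cases II and III, let $\Pi=1$ and write
\begin{equation}\label{split1}
\frac1{m_0(k)}=\frac{S(k)}{ak^d}+R(k).
\end{equation}
In case I, let $\omega=k_0+\epsilon q$, with $q=0$ in I(a), and write
\begin{equation}\label{split2}
\frac1{m_0(k)}=\frac{S(k)\Pi(k)}{a(k-k_0)^2}+\frac{S(k)\Pi(-k)}{a(k+k_0)^2}+R(k),\qquad \Pi(k)=\Bigl(\frac{\sin(\pi(k-\omega)/\omega)}{\pi(k-\omega)/\omega}\Bigr)^2 .
\end{equation}
Here $S$ is $e^{-k^2}$ times an even real polynomial of degree two, chosen so that $R$ has no pole at $\pm k_0$. Thus $R$ is analytic and $O((1+|k|)^{-2})$ in $|\im k|\le2\mu$, uniformly in $\epsilon$. We have $S(0)=1$ in \eqref{split1} and $S(\omega)=1+O(\epsilon)$ in \eqref{split2}. In the latter case $\Pi(\omega)=1$, and $\Pi$ has double zeros at all other multiples of $\omega$.

From now on we identify a symbol with its operator. Since $p:H^4_w\to H^2_w$ has norm $O(\epsilon^2)$, the equations
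\begin{equation}\label{fix}
\eta=Sg+Rf,\qquad f=N(\eta)-p\eta
\end{equation}
define a series $f=F(g)$ that is localized from $C^0$ to $H^2$, uniformly in $\epsilon$. With $T=S/(1+pR)$, its first terms are
\begin{equation}\label{F123}
\begin{gathered}
F_1=-pT,\qquad (1+pR)F_2(g,g)=N_2(Tg,Tg),\\
(1+pR)F_3(g,g,g)=N_3(Tg,Tg,Tg)+2N_2(Tg,RF_2(g,g)).
\end{gathered}
\end{equation}
The \emph{reduced equation} is
\begin{equation}\label{redeq}
a(D-k_0)^dz=\Pi F(g).
\end{equation}
In case I, $z$ is complex and $g=z+\bar z$. In the other cases $z$ is real and $g=z$.

\begin{lemma}\label{lemred}
If $z$ is a small bounded solution of \eqref{redeq}, then the function $\eta$ given by \eqref{fix} solves \eqref{eq}. For any weight $w$ of slope at most $\mu$, the kernel of $d\cF[\eta]$ in $H^4_w$ embeds linearly in the space of solutions $\dot z\in C^d_w$ of the linearized reduced equation. If $v$ is an even element of the kernel, its image satisfies $\dot z(-x)=\overline{\dot z(x)}$.
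\end{lemma}
\begin{proof}
The symbol $m_0/(k-k_0)^d$ is analytic, so \eqref{redeq} gives $m_0Sz=\frac{m_0S\Pi}{a(k-k_0)^d}f$. In case I, add the complex conjugate. By \eqref{split1} or \eqref{split2}, $m_0\eta=f$, which is \eqref{eq}.

If $d\cF[\eta]v=0$, put $\dot f=m_0v$ and $\dot z=\frac{\Pi m_0}{a(k-k_0)^d}v\in H^{d+2}_w$. The same identities give $v=S\dot g+R\dot f$, and we have $\dot f=dN[\eta]v-pv$. These are the linearized equations \eqref{fix}, so $\dot f=dF[g]\dot g$. Hence $\dot z$ solves the linearized reduced equation and determines $v$. The last claim holds because the symbols are real on $\R$.
\end{proof}

The next lemma justifies the usual multiple-scale expansion of \eqref{redeq}. The symbol $\hat{\mathcal T}$ of an $n$-linear map $\mathcal T$ is defined by $\mathcal T(e^{ik_1x},\dots,e^{ik_nx})=\hat{\mathcal T}(k_1,\dots,k_n)e^{i(k_1+\dots+k_n)x}$.

\begin{lemma}\label{lemms}
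Let $\mathcal T$ be an $n$-linear map that commutes with translations and satisfies \eqref{loc}, from $C^0$ to $C^0$, with constant $C_{\mathcal T}$ in place of $C^n$. For real $\omega_j$, small $\epsilon$ and any weight $W$ of slope $2$,
\[
\mathcal T\bigl(A_1(\epsilon x)e^{i\omega_1x},\dots,A_n(\epsilon x)e^{i\omega_nx}\bigr)=e^{i\sum\omega_jx}\sum_{|\iota|<l}\epsilon^{|\iota|}\frac{\partial^\iota\hat{\mathcal T}(\omega_1,\dots,\omega_n)}{\iota!}\prod_j(D^{\iota_j}A_j)(\epsilon x)
\]
up to an error bounded by $CC_{\mathcal T}\,\epsilon^lW(\epsilon x)\norm{A_1}_{C^l_W}\prod_{j>1}\norm{A_j}_{C^l_1}$.
\end{lemma}
\begin{proof}
To evaluate the left side at $x_0$, expand each $A_j$ about $\epsilon x_0$ by Taylor's formula of order $l$. Measure every monomial and remainder with the weight $e^{\mu|x-x_0|/n}$. Terms of total degree less than $l$ give the sum, by differentiation of the definition of $\hat{\mathcal T}$. The others are bounded by \eqref{loc}.
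\end{proof}

In each regime we rescale $z$ to a function $A(X)$ and apply Lemma \ref{lemms}, with $l\le d$, to the terms of degree at most three. The higher terms are estimated directly by \eqref{loc}. We shall see that \eqref{redeq} becomes
\begin{equation}\label{model}
\cM(A)=\epsilon\cR(A),
\end{equation}
where $\cM(A)=0$ is an explicit differential equation of order $d$. The remainder $\cR$ is a sum of multilinear terms with $\cR(0)=0$. For $A$ in a bounded subset of $C^d_1$ and weights $W$ of slope $2$, it satisfies
\begin{equation}\label{Rest}
\norm{d\cR[A]B}_{C^0_W}\le C\norm B_{C^d_W},\qquad \norm{d^2\cR[A](B,\tilde B)}_{C^0_W}\le C\norm B_{C^d_W}\norm{\tilde B}_{C^d_1},
\end{equation}
uniformly in $\epsilon$. Call $A$ \emph{symmetric} if $A(-X)=\overline{A(X)}$. In that case $\eta$ is even and both sides of \eqref{model} are symmetric.

\begin{lemma}\label{lempers}
Let $W=e^{-3|X|/4}$ and $w(x)=W(\epsilon x)$. Suppose that $d\cM[0]$ has no characteristic exponent with real part in $[-\frac34,\frac34]$. Let $A_0\in C^d_W$ be a nonzero symmetric solution of $\cM(A)=0$, and suppose that the kernel of $d\cM[A_0]$ in $C^d_W$ has dimension $n_0$ and contains no nonzero symmetric function. Then \eqref{model} has a locally unique symmetric solution $A=A_0+O(\epsilon)$ in $C^d_W$. It gives an even solitary wave $\eta\in H^4_w$. The kernel of $d\cF[\eta]$ in $H^4_w$ consists of odd functions and has dimension at most $n_0$.
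\end{lemma}
\begin{proof}
The operator $d\cM[0]:C^d_W\to C^0_W$ is invertible. It differs from $d\cM[A_0]$ by lower-order terms with decaying coefficients, which are compact. So $d\cM[A_0]$ is Fredholm of index zero, and is invertible between the symmetric subspaces. By \eqref{Rest}, the contraction principle gives $A$. The linearization of \eqref{model} at $A$ is an $O(\epsilon)$ perturbation of $d\cM[A_0]$. It is therefore injective on symmetric functions and has a kernel of dimension at most $n_0$. Now apply Lemma \ref{lemred}.
\end{proof}

\subsection{Hamiltonian-Hopf bifurcation}
Put $z=c\epsilon A(X)e^{i\omega x}$. The left side of \eqref{redeq} is $-ac\epsilon^3e^{i\omega x}(\partial_X+iq)^2A$. We expand the right side up to errors $O(\epsilon^4)$, using \eqref{F123}.
\begin{itemize}
\item The linear term is $-ac\epsilon^3(\sgn\Gamma)Ae^{i\omega x}$.
\item The quadratic term is $O(\epsilon^4)$. This follows from Lemma \ref{lemms} with $l=2$, since $\Pi$ has double zeros at $0$ and $\pm2\omega$.
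\item In the cubic term, $\Pi$ removes the frequencies $-\omega$ and $\pm3\omega$. Since $R=1/m_0$ at $0$ and $2\omega$, what remains is $c^3\epsilon^3\Gamma|A|^2Ae^{i\omega x}$, with $\Gamma$ as in \eqref{Gamma}.
\end{itemize}
We obtain \eqref{model} with
\[
\cM(A)=(\partial_X+iq)^2A-(\sgn\Gamma)(1-|A|^2)A .
\]
By \eqref{fix}, $\eta=2c\epsilon\re(Ae^{i\omega x})+O(\epsilon^2)$.

\paragraph{Bright waves.} Let $\Gamma>0$, $q=0$ and $A_0=\pm\sqrt2\sech X$. The real and imaginary parts of the linearized equation are scalar second-order equations. By the Wronskian, each has at most one decaying solution up to a factor. So the kernel is spanned by $A_0'$ and $iA_0$, and no nonzero combination of these is symmetric. Lemma \ref{lempers} applies with $n_0=2$ and gives the two waves in I(a).

\paragraph{Dark waves.} Let $\Gamma<0$. Substitution shows that $\cM(A_q)=0$, and $|A_q(\pm\infty)|=r_0:=\sqrt{1-q^2}$. We treat $A_q$; the argument for $-A_q$ is identical.

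If $A$ is constant, then $F(g)$ has period $2\pi/\omega$, and $e^{-i\omega x}\Pi F(g)$ is its first Fourier coefficient. So $\cR(A)$ is constant. It is real for real $A$, by symmetry, and $\cR(e^{i\vartheta}A)=e^{i\vartheta}\cR(A)$ by translation invariance. Solving one real equation, we find a circle of constant solutions $re^{i\vartheta}$ of \eqref{model} with $r=r_0+O(\epsilon)$. They correspond to the translates of a periodic wave.

Now let $W=e^{-\nu|X|}$ and seek
\[
A=\frac r{r_0}\,e^{i\vartheta\tanh X}A_q+v,\qquad \vartheta\in\R,\quad v\in C^2_W\text{ symmetric}.
\]
The constant $A_+=A(+\infty)$ solves \eqref{model}, so the equation can be written as
\[
\cM(A)-\cM(A_+)=\epsilon\bigl(\cR(A)-\cR(A_+)\bigr).
\]
By symmetry it suffices to estimate this for $X\ge0$, and we apply \eqref{Rest} with the weight $e^{-\nu X}$. As a map of $(\vartheta,v)$ into the symmetric functions in $C^0_W$, the equation is an $O(\epsilon)$ perturbation in $C^1$ of the one with $\epsilon=0$. It remains to show that the derivative
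\begin{equation}\label{darklin}
(\vartheta,v)\mapsto d\cM[A_q]B,\qquad B=i\vartheta(\tanh X)A_q+v,
\end{equation}
is invertible.

We use a standard consequence of exponential dichotomies \cite{C}. Consider a system $Y'=(M+o(1))Y+\Phi$ on $[0,\infty)$, with continuous coefficients, where $M$ has no eigenvalue of real part $-\nu$. Every continuous $\Phi=O(e^{-\nu X})$ admits a solution $Y=O(e^{-\nu X})$. For $\Phi=0$, the dimension of the space of such solutions is the number of eigenvalues of real part less than $-\nu$.

The exponents of $d\cM[A_q]$ at infinity are $0,0,\pm2\nu$. So on $[0,\infty)$ the map \eqref{darklin} is onto, and its kernel corresponds to the span of $B=iA_q$ and $B=A_q'$. A solution extends symmetrically exactly when $(\im B(0),\re B'(0))=0$. For these two solutions that vector is $\sqrt2(q,-\nu^2)$ and $\sqrt2(\nu^2,0)$, which are independent. Hence \eqref{darklin} is invertible, and the contraction principle gives a solution $(\vartheta,v)=O(\epsilon)$. By \eqref{loc}, $\eta$ differs from the periodic wave corresponding to $A_+$ by $O(e^{-\nu\epsilon x})$. This proves I(b).

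\subsection{Hamiltonian real 1:1 resonance}\label{real}
We derive the limiting equations for II and III together. Put $z=\epsilon^sA(X)$, where $s=d$ in case (a) and $s=d/2$ in case (b). Thus $\rho-h^{-2}=\kappa\epsilon^s$ in case (b). The left side of \eqref{redeq} is $a\epsilon^{s+d}D^dA$, and we expand the right side up to errors $O(\epsilon^{s+d+1})$. Near $k=0$, both $T$ and $1+pR$ are even and equal to $1+O(\epsilon^2+k^2)$. We use \eqref{F123} and the expansions \eqref{long}.
\begin{itemize}
\item The operator $F_1$ has norm $O(\epsilon^2)$. Lemma \ref{lemms} with $l=d-1$ gives $-pz$.
\item In case (a), the choice $l=1$ gives the quadratic term $\frac32(\rho-h^{-2})\epsilon^{2s}A^2$. All higher terms are negligible.
\item In case (b), the choice $l=s+1$ gives the quadratic term $\frac32\kappa\epsilon^{3s}A^2+\frac{1-\rho}6\epsilon^{2s+2}(2AA''+A'^2)$. Its second part is negligible when $d=2$. Since $\hat N_2(0,0)=O(\epsilon)$, the choice $l=1$ gives the cubic term $2(\rho+h^{-3})\epsilon^{3s}A^3$. All higher terms are negligible.
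\end{itemize}
This gives \eqref{model}, and $\eta=\epsilon^sA+O(\epsilon^{s+1})$ by \eqref{fix}. For $d=4$, the equation $\cM(A)=0$ is \eqref{IIa} or \eqref{IIb}.

Let first $\delta=\kappa=0$. The substitution $A=\frac23a(\rho-h^{-2})^{-1}U$ turns \eqref{IIa} into $U''''-2U''+U=U^2$. The substitutions $A=\pm\bigl(a/(2\rho+2h^{-3})\bigr)^{1/2}U$ turn \eqref{IIb} into
\[
U''''-2U''+U+b(2UU''+U'^2)=U^3,\qquad b^2=\frac58\,\frac{(1-\rho)^2}{(\rho+h^3)(\rho+h^{-3})},
\]
with opposite signs of $b$. For $\rho=h^{-2}$ and $\varsigma=h+1/h>2$ we have
\[
b^2=\frac58\,\frac{\varsigma-2}{\varsigma^2-\varsigma-1}\le\frac18,\qquad\text{because}\quad \varsigma^2-\varsigma-1-5(\varsigma-2)=(\varsigma-3)^2 .
\]
By Lemma \ref{lemode}, each of these equations has a positive even solution $U$ for which the linearization has kernel $\R U'$. By the implicit function theorem, these solutions continue to small $\delta$ and $\kappa$ with the same kernel property. Lemma \ref{lempers} applies with $n_0=1$, uniformly in $\delta$ and $\kappa$, and gives the even waves in II.

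\subsection{$0^2$-resonance}
For $d=2$, the limiting equations found in Section \ref{real} are
\[
a(A-A'')=\tfrac32(\rho-h^{-2})A^2\qquad\text{and}\qquad a(A-A'')=\tfrac32\kappa A^2+2(\rho+h^{-3})A^3 .
\]
They have the even solutions $A_0$ displayed in III. By the Wronskian, the kernel of each linearization is spanned by the odd function $A_0'$. Lemma \ref{lempers} proves III.

\subsection{Multipulse solutions}
Let $u$ be one of the even waves in I(a), or in II with $\delta\le0$. Put $\tau=3\epsilon/4$ and $w=e^{-\tau|x|}$, so that $\norm u_{H^4_w}=O(\epsilon)$.

The symbol $m$ is positive on $\R$. By Rouch\'e's theorem it has four zeros in $|\im k|\le\mu$, and they are $\pm k_0\pm i\epsilon+o(\epsilon)$ as $(\epsilon,\delta)\to0$. None of them is imaginary. In case II this is because the Taylor coefficients of $m_0(it)$ are positive from order four onward, so that $m(it)>a(t^2-\epsilon^2)^2$ for $0<|t|\le\mu$. The zeros are therefore simple and have the form $\pm\zeta,\pm\bar\zeta$, with
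\[
\re\zeta>0,\qquad \tau<\theta:=\im\zeta<\tfrac32\tau .
\]
It follows that $m:H^4_w\to H^2_w$ is invertible. By the residue theorem, its inverse is convolution with a function $K=O(e^{-\theta|x|})$.

The interaction between two pulses is governed by the following function.

\begin{lemma}\label{lemtail}
Let $f=N(u)$ and $J(y)=\ip{f'}{u(\cdot-y)}$. Then $J$ is odd, and there is $C_0\ne0$ such that $J(y)=\re(C_0e^{i\zeta y})+o(e^{-\theta y})$ as $y\to\infty$.
\end{lemma}
\begin{proof}
The function $f$ is even and lies in $H^2_{w^2}$, and $\hat u=\hat f/m$. Hence
\[
J(y)=\frac1{2\pi}\int_\R\frac{ik\hat f(k)^2}{m(k)}\,e^{iky}\,dk .
\]
Since $2\tau>\theta$, we can move the contour past $\zeta$ and $-\bar\zeta$. This gives the expansion, with $C_0=-2\zeta\hat f(\zeta)^2/m'(\zeta)$.

Suppose that $\hat f(\zeta)=0$. Then $\hat f$ vanishes at all four zeros of $m$. If $u$ decays in $H^4$ at an exponential rate $t\in[\tau,\mu/2]$, then $f$ decays in $H^2$ at the rate $2t$, and $\hat f/m$ is analytic in $|\im k|<2t$. So $u$ decays at every rate less than $2t$. After finitely many steps, $u\in H^4_{w_*}$ with $w_*=e^{-\mu x/2}$. Now $m_0:H^4_{w_*}\to H^2_{w_*}$ is invertible uniformly in $\epsilon$, because $m_0$ has no zeros near the line $\im k=\mu/2$. The equation $m_0u=N(u)-pu$ gives $\norm u_{H^4_{w_*}}\le C\epsilon\norm u_{H^4_{w_*}}$, with $C$ independent of $\epsilon$. So $u=0$, a contradiction.
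\end{proof}

From now on the parameters are fixed, and constants may depend on them.

\paragraph{One pulse.} Let $L=d\cF[u]:H^4_w\to H^2_w$. Solving \eqref{eq} for $u''$ shows that $u''\in H^{5/2}_w$. By Lemma \ref{lemN}, the operator $(1+u'^2)^{3/2}L-m$ therefore maps $H^4_w$ boundedly into $H^{5/2}_{w^2}$, and so compactly into $H^2_w$. Thus $L$ is Fredholm of index zero, both on even and on odd functions. Difference quotients show that $u'\in H^4_w$ and $Lu'=0$. By Lemma \ref{lempers}, the kernel is spanned by $u'$ and, in case I(a), possibly one more odd function $v_*$, which we take orthogonal to $u'$. We write the argument for a two-dimensional kernel. If the kernel is one-dimensional, delete $v_*$, $t$, $\xi_2$ and $\lambda_2$ throughout.

By \eqref{mom}, the range of $L$ is orthogonal to $u'$. Also $\Phi-Lm^{-1}\Phi=dN[u]m^{-1}\Phi\in H^2_{w^2}$ for every $\Phi\in H^2_w$. So the range has a complement spanned by odd functions $\xi_1,\xi_2\in H^2_{w^2}$ with $\ip{\xi_1}{u'}=1$. By the implicit function theorem, for small $(t,\Phi)\in\R\times H^2_w$ the problem
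\begin{equation}\label{one}
\cF(v)=\Phi+\lambda_1\xi_1+\lambda_2\xi_2,\qquad \ip v{u'}=0,\qquad \ip v{v_*}=t
\end{equation}
has a unique solution $(v,\lambda_1,\lambda_2)$ near $(u,0,0)$, which is analytic in $(t,\Phi)$. Pairing with $v'$ and using \eqref{mom}, we see that
\begin{equation}\label{vanish}
\lambda_2=0\ \text{ and }\ \ip\Phi{v'}=0\quad\Longrightarrow\quad\lambda_1=0 .
\end{equation}
For $\Phi=0$, write $v=u_t$ and $\lambda_2=\Lambda(t)$. By reflection, $\Lambda$ is odd.

If $\Lambda\equiv0$, then the $u_t$ form an analytic curve of solitary waves. They are geometrically distinct. Indeed, $u_t=u_{\tilde t}(\cdot+y)$ forces $y$ to be small, and then $y=0$ because $\ip{u_{\tilde t}(\cdot+y)}{u'}$ is strictly increasing in $y$ near $0$. This is the second alternative in I(a). Otherwise, by analyticity, $\Lambda(r)\Lambda(-r)<0$ for all small $r>0$. We show that $u$ then generates multipulses.

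\paragraph{Several pulses.} Fix $n\ge2$ and a small $r>0$. Let $\ell$ be large, with $C_0e^{i\ell\re\zeta}$ real. Our unknown parameters range over the box
\begin{equation}\label{box}
|t_j|\le r\quad(1\le j\le n),\qquad \ell_j=x_{j+1}-x_j\in[\ell,\ \ell+\pi/\re\zeta]\quad(1\le j<n),
\end{equation}
where $x_1=0$. Let $\{\chi_j\}$ be a smooth partition of unity that passes from $\chi_j$ to $\chi_{j+1}$, by a fixed cut-off function, within distance $1$ of $(x_j+x_{j+1})/2$. For $v_j\in H^4_w$ near $u$, put
\[
\eta_j=v_j(\cdot-x_j),\qquad \eta=\sum_j\eta_j,\qquad E=N(\eta)-\sum_jN(\eta_j).
\]
We require $v_j$ to solve \eqref{one} with $t=t_j$ and $\Phi=(\chi_jE)(\cdot+x_j)$, and we call the multipliers $\lambda_{j1},\lambda_{j2}$. Adding these equations gives
\begin{equation}\label{sum}
\cF(\eta)=\sum_j(\lambda_{j1}\xi_1+\lambda_{j2}\xi_2)(\cdot-x_j).
\end{equation}

Let $w_j=w(\cdot-x_j)$ and $\tilde w_j=\sum_{i\ne j}w_i$. By \eqref{loc}, $E$ and its derivative with respect to $(v_1,\dots,v_n)$ are bounded in $H^2$ with the weight $\sum_iw_i\tilde w_i$. On the support of $\chi_j$ this weight is at most $Ce^{-\tau\ell/2}w_j$. So the contraction principle gives a solution with
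\begin{equation}\label{close}
\norm{v_j-u_{t_j}}_{H^4_w}+|\lambda_{j2}-\Lambda(t_j)|\le Ce^{-\tau\ell/2}.
\end{equation}
It depends continuously on the parameters \eqref{box}. Indeed, translations act strongly continuously from $H^4_w$ into $H^4_{\sqrt w}$, and $N$ is continuous from $H^4_{\sqrt w}$ into $H^2_w$.

In view of \eqref{vanish}, we need to compute $\gamma_j=\ip{\chi_jE}{\eta_j'}$. By Taylor's formula and \eqref{loc},
\[
E=\sum_{i\ne j}dN[\eta_j]\eta_i+O(\tilde w_j^2),\qquad dN[\eta_j]\eta_i=O(w_jw_i).
\]
We have $\tilde w_j\le Ce^{-\tau\ell/2}$ on the support of $\chi_j$, and $w_j\le Ce^{-\tau\ell/2}$ on that of $1-\chi_j$. Also $\int w_j\tilde w_j\le C\ell e^{-\tau\ell}$. Hence, by \eqref{mom} and then \eqref{close},
\begin{align*}
\gamma_j&=\sum_{i\ne j}\ip{N(\eta_j)'}{\eta_i}+O(\ell e^{-3\tau\ell/2})\\
&=\sum_{i\ne j}\ip{N(u_{t_j})'}{u_{t_i}(\cdot-x_i+x_j)}+O(\ell e^{-3\tau\ell/2}).
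\end{align*}
The error is $o(e^{-\theta\ell})$. For $|t|\le r$ we have $N(u_t)=f+O(r)$ and $u_t=K*(f+O(r))$, with errors in $H^2_{w^2}$. So each term in the last sum equals $J(x_i-x_j)+O(re^{-\theta\ell})$. Since $J$ is odd, and pulses that are not neighbors contribute $O(e^{-2\theta\ell})$,
\[
\gamma_1+\dots+\gamma_j=\re(C_0e^{i\zeta\ell_j})+\bigl(O(r)+o(1)\bigr)e^{-\theta\ell},\qquad 1\le j<n .
\]

Take $r$ small and then $\ell$ large. The sum $\gamma_1+\dots+\gamma_j$ then has opposite signs on the two faces of the box where $\ell_j$ is extreme. By \eqref{close}, $\lambda_{j2}$ has opposite signs on the faces $t_j=\pm r$. The Poincar\'e-Miranda theorem \cite{K} states that a continuous map on a box, whose $i$th component has opposite signs on the $i$th pair of faces for every $i$, has a zero. So there is a point where all $\lambda_{j2}$ vanish and $\gamma_1=\dots=\gamma_{n-1}=0$.

By \eqref{vanish}, equation \eqref{sum} now reads $\cF(\eta)=\lambda_{n1}\xi_1(\cdot-x_n)$. Pairing with $\eta'$ and using \eqref{mom} gives $\lambda_{n1}=0$. Thus $\eta$ is a solitary wave. Letting $r\to0$ and $\ell\to\infty$ shows that $u$ generates multipulses. Together with the sign of $\Gamma$ found in Appendix \ref{coef}, this completes the proof of Theorem \ref{main}.

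\begin{appendices}
\section{Values of the coefficients}\label{coef}
Write $G=G_h(D)$ and let $\eta$ be a trigonometric polynomial. As in \cite{CS}, we expand $\varphi$ about $y=0$. There $\varphi_y=G\varphi$ and $\varphi_{yy}=-\varphi_{xx}$, so the boundary condition gives
\[
\varphi|_{y=0}=\eta-\eta G\eta+\eta G(\eta G\eta)+\tfrac12\eta^2\eta''+\dots.
\]
The quadratic and cubic parts of $\cB_h$ are therefore
\begin{align*}
\cB^{(2)}_h&=G(\eta G\eta)+\tfrac12(G\eta)^2+\eta\eta''+\tfrac12\eta'^2,\\
\cB^{(3)}_h&=-G(\eta G(\eta G\eta))-(G\eta)\,G(\eta G\eta)-\tfrac12G(\eta^2\eta'')-\tfrac12(\eta^2G\eta)''-\eta\eta''G\eta .
\end{align*}
By \eqref{eq}, $N_2=\rho\cB^{(2)}_1-\cB^{(2)}_h$ and $N_3=-\rho\cB^{(3)}_1-\cB^{(3)}_h-\frac\beta2(\eta'^3)'$. With $k_3=-k_1-k_2$, the symbol of $\cB^{(2)}_h$ is
\[
\tfrac12\sum_{1\le i<j\le3}G_h(k_i)G_h(k_j)-\tfrac12(k_1^2+k_1k_2+k_2^2),
\]
which is symmetric in $k_1,k_2,k_3$. Since $G_h(k)=1/h+hk^2/3+O(k^4)$,
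\begin{equation}\label{long}
\begin{aligned}
\hat N_2(k_1,k_2)&=\tfrac32(\rho-h^{-2})-\tfrac{1-\rho}6(k_1^2+k_1k_2+k_2^2)+O(k_1^4+k_2^4),\\
\hat N_3(0,0,0)&=2(\rho+h^{-3}).
\end{aligned}
\end{equation}
As a check, $\cB_h(\eta)=\frac12\bigl((1+\eta/h)^{-2}-1\bigr)$ for constant $\eta$.

Now let $\eta=2\cos kx$ with $k=k_0$. The coefficient of $e^{ikx}$ in $N_3(\eta,\eta,\eta)+2N_2(\eta,m_0^{-1}N_2(\eta,\eta))$ is
\begin{equation}\label{Gamma}
\Gamma=\tfrac32\beta^*k^4+Q_h+\rho Q_1+\frac{2\hat N_2(k,k)^2}{m_0(2k)}+\frac{4\hat N_2(k,-k)^2}{m_0(0)},
\end{equation}
where $Q_h=2G_h(k)^2\bigl(G_h(2k)+2/h\bigr)-6k^2G_h(k)$. This is the quantity $2\gamma_1^2c_3$ of \cite[Appendix A]{N}.

As $k\to0$ we have $Q_h+\rho Q_1\to6(\rho+h^{-3})$, and the other terms are nonnegative. So $\Gamma>0$ for small $k$. As $k\to\infty$,
\[
\beta^*\sim\frac{1+\rho}{2k},\qquad m_0(0)\sim m_0(2k)\sim\frac{(1+\rho)k}2,\qquad Q_h\sim-2k^3,
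\]
while $\hat N_2(k,k)\sim-(1-\rho)k^2$ and $\hat N_2(k,-k)=O(k)$. Hence
\[
\frac\Gamma{k^3}\to\frac{4(1-\rho)^2}{1+\rho}-\frac54(1+\rho).
\]
The limit is negative when $\rho>(4-\sqrt5)/(4+\sqrt5)$; compare the infinite-depth threshold in \cite{DI}.

\section{Transversality}\label{trans}
Consider
\begin{equation}\label{ode}
U''''-2U''+b(2UU''+U'^2)+V'(U)=0
\end{equation}
in the two cases
\[
\text{(i) }V=\tfrac12U^2-\tfrac13U^3,\ b=0,\ M_*=\tfrac32;\qquad
\text{(ii) }V=\tfrac12U^2-\tfrac14U^4,\ b^2\le\tfrac18,\ M_*=\sqrt2 .
\]
On $(0,M_*)$ we have $V>0$, and $Z:=1-bU$ lies in $[\frac12,\frac32]$. Equation \eqref{ode} is the Euler-Lagrange equation of $\mathcal J(U)=\int\bigl(\frac12U''^2+ZU'^2+V\bigr)$. We work on the zero level of its first integral,
\begin{equation}\label{energy}
U'U'''-\tfrac12U''^2-ZU'^2+V=0 .
\end{equation}

\begin{lemma}\label{lemode}
Equation \eqref{ode} has a positive even solution $U\in C^4_W$, where $W=e^{-3|X|/4}$. The kernel of its linearization in $C^4_W$ is spanned by $U'$.
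\end{lemma}
\begin{proof}
\emph{A barrier.} On a monotone arc, write $U'^2=P(U)$. Then \eqref{energy} becomes
\[
\mathcal E[P]:=P\bigl(\tfrac12P''-Z\bigr)-\tfrac18P'^2+V=0 .
\]
Let $B=\min(2V,\,U^2-\frac23bU^3)$, which is positive on $(0,M_*)$. At each point of this interval, the branch $B_1$ that attains the minimum satisfies $\frac12B_1''\le Z$ and $\mathcal E[B_1]<0$, as the table shows.
\[
\begin{array}{l|c|c|c}
&B_1&\frac12B_1''-Z&\mathcal E[B_1]\\\hline
\text{(i)}&2V&-2U&-\frac43U^3+\frac56U^4\\[2pt]
\text{(ii)},\ b\le\frac34U&2V&bU-3U^2&bU^3(1-\frac12U^2)-\frac94U^4+U^6\le(\frac58U^2-\frac32)U^4\\[2pt]
\text{(ii)},\ b>\frac34U&U^2-\frac23bU^3&-bU&(\frac16b^2-\frac14)U^4
\end{array}
\]
At a positive interior maximum of $P-B$ we would have $P>B_1$, $P'=B_1'$ and $P''\le B_1''$, and therefore $0=\mathcal E[P]\le\mathcal E[B_1]<0$. Consequently $U'^2\le B(U)$ on every monotone arc in $(0,M_*)$ with $U'=0$ at both ends.

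\emph{Existence.} For $0<M<M_*$, take the even solution with $U(0)=M$ and $U''(0)=-\sqrt{2V(M)}$. It satisfies \eqref{energy}. Let $(0,T)$ be the maximal interval on which $U>0>U'$. Define two sets of values of $M$.
\begin{itemize}
\item $M\in\mathcal S_1$ if $U'^2>B(U)$ somewhere in $(0,T)$.
\item $M\in\mathcal S_2$ if $T<\infty$ and the solution reaches $T$ with $U'(T)=0<U(T)$.
\end{itemize}
The barrier shows that the sets are disjoint. Both are open; for $\mathcal S_2$ this is because $U''(T)^2=2V(U(T))>0$.

As $M\to0$, the function $U/M$ converges to $\cosh X-X\sinh X$, which decreases through zero with nonzero slope. Since $B\le U^2$, small values of $M$ lie in $\mathcal S_1$. For $M=M_*$ we have $U''(0)=0<U''''(0)$, so $U'>0$ for small $X>0$. Hence values of $M$ near $M_*$ lie in $\mathcal S_2$. By connectedness, some $M$ lies in neither set.

For this $M$ we have $U'^2\le B(U)\le U^2$ on $(0,T)$, so $Me^{-X}\le U\le M$. As $U$ and $U'$ are bounded, \eqref{ode} is a linear equation for $U''$ with bounded coefficients, and the solution cannot blow up. Since $M\notin\mathcal S_2$, it follows that $T=\infty$. The bound $|U''''|\le C(1+|U''|)$ and interpolation on unit intervals show that the derivatives up to order four are bounded. Since $U$ has a limit, those of orders one to three tend to zero, and \eqref{energy} shows that the limit is $0$. The origin is hyperbolic with exponents $\pm1$, so $U\in C^4_W$. Note that
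\begin{equation}\label{key}
ZU'^2\le\tfrac32\cdot2V=3V .
\end{equation}

\emph{The kernel.} The linearized operator is $\mathcal L\phi=\phi''''-2(Z\phi')'+(V''+2bU'')\phi$. Let $\mathcal Q$ be its quadratic form on $H^2(\R)$, and put $f=U'$. Write $\phi\in C_c^\infty(\R\setminus\{0\})$ as $\phi=f\psi$. Subtracting $\ip{\mathcal Lf}{f\psi^2}=0$ and integrating by parts gives
\[
\mathcal Q(\phi)=\int\bigl((f\psi')'\bigr)^2+\int\bigl(2f'^2-3ff''+2Zf^2\bigr)\psi'^2 .
\]
By \eqref{energy}, the last bracket equals $\frac12f'^2+3V-Zf^2$. So \eqref{key} gives
\[
\mathcal Q(\phi)\ge\tfrac12\int U''^2\bigl((\phi/U')'\bigr)^2 .
\]
By density and Fatou's lemma, this holds for all $\phi\in H^2(\R)$ with $\phi(0)=\phi'(0)=0$. The analytic function $U''$ has isolated zeros and $U''(0)\ne0$. Hence $\mathcal Q$ is positive definite on this subspace.

Next write $\mathcal J(tU)=t^2\mathcal J_2+t^3\mathcal J_3+t^4\mathcal J_4$, where $\mathcal J_2>0\ge\mathcal J_4$. Since $t=1$ is a critical point,
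\[
\mathcal Q(U)=2\mathcal J_2+6\mathcal J_3+12\mathcal J_4=-2\mathcal J_2+4\mathcal J_4<0 .
\]
Finally, let $\mathcal L\phi=0$. After subtracting a multiple of $U'$ we may assume that $\phi'(0)=0$. If $\phi(0)\ne0$, then $U-t\phi$ lies in the subspace above for some $t$, and $\mathcal Q(U)=\mathcal Q(U-t\phi)\ge0$. This is a contradiction. So $\phi$ itself lies in the subspace, and $\mathcal Q(\phi)=0$ gives $\phi=0$.
\end{proof}
\end{appendices}

\end{document}
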